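# Last-Iterate Convergence of Extragradient-Based Methods Under Negative Comonotonicity: the Exact Range of Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

For $L$-Lipschitz $\rho$-negative comonotone operators, the Extragradient (EG) and Optimistic Gradient (OG) methods are known to have an $\mathcal O(1/N)$ last-iterate rate only when $\rho L$ is a small constant. Gorbunov et al. (2023) proved this rate for $\rho\le 1/(8L)$ and $\rho\le 5/(62L)$, respectively, and asked for the largest possible ranges. We show that the answers are $\rho<1/(2L)$ for EG and $\rho<1/L$ for OG. More precisely, for each method we find all pairs of positive constant stepsizes for which it converges on the whole class, and we prove the last-iterate rate for every such pair. For OG we also derive the explicit bound $\|F(x^N)\|^2\le 236L^2\|x^0-x^*\|^2/((1-\rho L)^3(N+1))$, as well as a best-iterate rate for all $\rho<1/L$ under star-negative comonotonicity. This disproves the published claim that OG cannot handle $\rho\ge 1/(2L)$.

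## 1 Introduction

Min-max problems and games in machine learning lead to variational inequalities whose operators are usually not monotone. We study the unconstrained problem
$$\text{find }x^*\in\mathbb R^d\text{ such that }F(x^*)=0,\tag{VIP}$$
where $F:\mathbb R^d\to\mathbb R^d$. Two classical methods for it are the extragradient method (Korpelevich, 1976),
$$\tilde x^k=x^k-\gamma_1F(x^k),\qquad x^{k+1}=x^k-\gamma_2F(\tilde x^k),\qquad k\ge0,\tag{EG}$$
and the optimistic gradient method (Popov, 1980),
$$\tilde x^k=x^k-\gamma_1F(\tilde x^{k-1}),\qquad x^{k+1}=x^k-\gamma_2F(\tilde x^k),\qquad k\ge0.\tag{OG}$$
Here $\gamma_1,\gamma_2>0$, and OG uses the convention $F(\tilde x^{-1})=0$.

Under negative comonotonicity, the best iterates of both methods are known to converge for $\rho<1/(2L)$. The guarantees for the last iterate cover a much smaller range. The obstacle is that large $\rho$ requires $\gamma_2<\gamma_1$, whereas the existing last-iterate proofs use $\gamma_1=\gamma_2$ to show that $\|F(x^k)\|^2$, or a small modification of it, decreases. With unequal stepsizes, $\|F(x^k)\|$ can increase along EG even for monotone $F$ (Gorbunov et al., 2022a).

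We do not require the residual to decrease. We show instead that it can exceed its size on any earlier window of fixed length by at most a constant factor. This holds for all stepsizes for which the methods converge on the class.

### 1.1 Preliminaries

For $\rho\ge0$, define the *slack*
$$m(x,y)=\langle F(x)-F(y),x-y\rangle+\rho\|F(x)-F(y)\|^2 .$$
The operator $F$ is *$\rho$-negative comonotone* if $m(x,y)\ge0$ for all $x,y$. It is *$\rho$-star-negative comonotone* (the weak Minty condition) if $m(x,x^*)\ge0$ for all $x$, where $x^*$ is a fixed solution of (VIP).

Let $\mathcal F_{\rho,L}$ be the class of $L$-Lipschitz $\rho$-negative comonotone operators, in any dimension, that have a zero $x^*$. Throughout,
$$R=\|x^0-x^*\|,\qquad \sigma=\gamma_1L,\qquad \kappa=1-\frac{\gamma_2+2\rho}{2\gamma_1},\qquad q(u,v)=\kappa\|u\|^2+\langle u,v\rangle .$$
All rates refer to the squared norm of the operator.

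### 1.2 Related Work

**Table 1.** $\mathcal O(1/N)$ guarantees for $L$-Lipschitz operators. NC and SNC stand for negative and star-negative comonotonicity.

| Method | Setup | Range of $\rho L$ | Convergence | Reference | Counter-examples |
|---|---|---|---|---|---|
| EG | SNC | $[0,1/2)$ | Best-iterate | Pethick et al. (2022) | $\rho L\ge1/2$ (Gorbunov et al., 2023) |
| EG | NC | $[0,1/8]$ | Last-iterate | Gorbunov et al. (2023) | $\rho L\ge 1/2$ |
| EG | NC | $[0,1/2)$ | Last-iterate | **Theorem 4.2** | All remaining parameters (**Theorem 4.3**) |
| OG | SNC | $[0,1/2)$ | Best-iterate | Böhm (2022) | – |
| OG | NC | $[0,5/62]$ | Last-iterate | Gorbunov et al. (2023) | See the end of Section 4 |
| OG | NC | $[0,1/12]$ | Last-iterate | Tran-Dinh (2023) | – |
| OG | SNC | $[0,1)$ | Best-iterate | **Theorem 4.4** | All remaining parameters (**Theorem 4.5**) |
| OG | NC | $[0,1)$ | Last-iterate | **Theorem 4.4** | All remaining parameters (**Theorem 4.5**) |

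**Last-iterate rates for monotone operators.** Golowich et al. (2020a,b) prove $\mathcal O(1/N)$ rates for EG and OG when the Jacobian is Lipschitz, together with lower bounds of the same order. They bound the growth of the residual after a good iterate, and we follow this general plan. The assumption on the Jacobian was removed by Gorbunov et al. (2022a,b) and Cai et al. (2022).

**EG and OG beyond monotonicity.** Best-iterate rates are due to Diakonikolas et al. (2021), Pethick et al. (2022) and Böhm (2022). The first last-iterate rates were obtained by Luo and Tran-Dinh (2022). They were refined by Gorbunov et al. (2023), the work closest to ours, and extended by Tran-Dinh (2023) and Tran-Dinh and Nguyen-Trung (2024).

All these last-iterate results take $\gamma_1=\gamma_2$. By Theorems 4.3 and 4.5 below, this choice cannot work beyond $\rho L\approx0.136$ for EG or $\rho L=\sqrt6/16\approx0.153$ for OG.

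**Other methods for large $\rho$.** For $\rho<1/(2L)$, last-iterate rates are known for an anchored method (Lee and Kim, 2021) and for an inexact proximal method (Pethick et al., 2023). Fan et al. (2024) pass $1/(2L)$ by using several extrapolation steps. Alacaoglu et al. (2024) and Pethick et al. (2025) reach $\rho<1/L$, also with constraints, by approximating the resolvent in an inner loop. The anchored methods among these are faster in $N$ than EG and OG can be. Our subject is the two classical methods without any modification.

### 1.3 Contributions

⋄ **Exact range for Extragradient.** We prove the $\mathcal O(1/N)$ last-iterate rate for every $\rho<1/(2L)$, under a stepsize condition that is also necessary for convergence.

⋄ **Exact range for Optimistic Gradient.** We prove the same for OG and every $\rho<1/L$, with explicit constants for a specific choice of stepsizes. We also double the known range for its best iterate. Thus one operator call per iteration and constant stepsizes suffice for the whole range $\rho<1/L$. This corrects Theorem 4.5 of Gorbunov et al. (2023).

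⋄ **Proofs via long chords.** We apply the assumptions at points that the methods never visit. These points lie on chords between distant iterates, where $F$ turns out to be almost affine.

## 2 A Closer Look at Negative Comonotonicity Along Chords

The next lemma shows that $F$ is nearly affine on a segment whose endpoints have small slack. Its proof adapts the transportation formula for enlargements of monotone operators (Burachik et al., 1999).

**Lemma 2.1.** *Let $F\in\mathcal F_{\rho,L}$ with $\rho L<1$. For $x,y\in\mathbb R^d$ and $t\in[0,1]$, put $z=(1-t)x+ty$ and $w=(1-t)F(x)+tF(y)$. Then*
$$\|F(z)-w\|^2\le\frac{4L}{1-\rho L}\,t\,m(x,y).$$

*Proof.* Fix $\eta\in(\rho,1/L)$. The map $u\mapsto z-\eta(F(u)-w)$ is a contraction. Let $u$ be its fixed point. Since $m(u,x)$ is a quadratic form in $(u-x,F(u)-F(x))$, expanding gives
$$(1-t)m(u,x)+t\,m(u,y)=\langle F(u)-w,u-z\rangle+\rho\|F(u)-w\|^2+t(1-t)m(x,y).$$
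The left-hand side is non-negative and $u-z=-\eta(F(u)-w)$. Hence $(\eta-\rho)\|F(u)-w\|^2\le t\,m(x,y)$. Lipschitzness gives $\|F(z)-w\|\le(1+\eta L)\|F(u)-w\|$. Let $\eta\uparrow1/L$. ∎

Our counter-examples are scaled rotations, as in Gorbunov et al. (2023). Identify $\mathbb R^2$ with $\mathbb C$ and let $F_\lambda(x)=\lambda x$ for $\lambda\ne0$. Since $\langle F_\lambda(x),x\rangle=\operatorname{Re}(1/\lambda)\|F_\lambda(x)\|^2$,
$$F_\lambda\in\mathcal F_{\rho,L}\iff|\lambda|\le L\ \text{ and }\ \operatorname{Re}(1/\lambda)\ge-\rho.\tag{1}$$

## 3 Inexact Proximal Point Viewpoint

Both methods can be written as
$$g^k=F(\tilde x^k),\qquad \tilde x^k=x^k-\gamma_1(g^k+e^k),\qquad x^{k+1}=x^k-\gamma_2g^k.\tag{2}$$
For EG, $e^k=F(x^k)-g^k$. For OG, $e^k=g^{k-1}-g^k$ with $g^{-1}=0$. When $e^k=0$, (2) is the relaxed proximal point method. This view of extragradient steps goes back to Solodov and Svaiter (1999).

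We compare the trajectory both with the solution and with a delayed copy of itself.

**Lemma 3.1.** *The iterates (2) satisfy, for $k\ge0$,*
$$\|x^{k+1}-x^*\|^2=\|x^k-x^*\|^2-2\gamma_2m(\tilde x^k,x^*)-2\gamma_1\gamma_2\,q(g^k,e^k),\tag{3}$$
*and, for $k\ge j\ge1$,*
$$\|x^{k+1}-x^{k+1-j}\|^2=\|x^k-x^{k-j}\|^2-2\gamma_2m(\tilde x^k,\tilde x^{k-j})-2\gamma_1\gamma_2\,q(g^k-g^{k-j},e^k-e^{k-j}).\tag{4}$$

*Proof.* For (3), expand $\|x^k-x^*-\gamma_2g^k\|^2$ and substitute
$$\langle g^k,x^k-x^*\rangle=m(\tilde x^k,x^*)+(\gamma_1-\rho)\|g^k\|^2+\gamma_1\langle g^k,e^k\rangle .$$
For (4), make the same computation with $x^k-x^{k-j}$, $g^k-g^{k-j}$ and $e^k-e^{k-j}$ in place of $x^k-x^*$, $g^k$ and $e^k$. ∎

This reduces last-iterate convergence to a tail bound on the errors.

**Lemma 3.2.** *Let $F\in\mathcal F_{\rho,L}$, $\kappa>0$, $\sigma<1$, and $T:=\sum_{k\ge0}(\|g^k\|^2+\|e^k\|^2)<\infty$. Suppose that for some $A\ge1$, some integer $J\ge1$ and all $n\ge0$,*
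$$\sum_{k\ge n}\|e^k\|^2\le A\,W_n,\qquad\text{where}\quad W_n:=\sum_{k=n}^{n+J}\big(\|g^k\|^2+\|e^k\|^2\big).\tag{5}$$
*Then $N\|F(x^N)\|^2\to0$, and for all $N\ge0$,*
$$\|F(x^N)\|^2\le10\Big(1+\frac{\gamma_1}{\gamma_2\kappa}\Big)\frac{A(J+1)T}{N+1}.$$

*Proof.* Take $j=1$ in (4) and use $q(u,v)\ge-\|v\|^2/(4\kappa)$. This gives
$$\|g^k\|^2\le\|g^{k-1}\|^2+\frac{\gamma_1}{2\gamma_2\kappa}\|e^k-e^{k-1}\|^2 .$$
For $n\le N$, summation and (5) yield $\|g^N\|^2\le\big(1+\frac{2\gamma_1}{\gamma_2\kappa}\big)AW_n$ and $\|e^N\|^2\le AW_n$. By Lipschitzness, $\|F(x^N)\|\le2\|g^N\|+\|e^N\|$. Therefore
$$\|F(x^N)\|^2\le5\big(\|g^N\|^2+\|e^N\|^2\big)\le10\Big(1+\frac{\gamma_1}{\gamma_2\kappa}\Big)AW_n .$$
Sum over $0\le n\le N$ and use $\sum_nW_n\le(J+1)T$ to get the bound. Sum over $N/2\le n\le N$ to get the limit. ∎

## 4 Extragradient-Based Methods

**Extragradient.** The stepsize condition for EG is
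$$\gamma_1<\frac1L\qquad\text{and}\qquad\gamma_2<\bar\gamma:=\frac{2(\gamma_1-\rho-2\rho^2\gamma_1L^2)}{1+2\rho\gamma_1L^2+\gamma_1^2L^2}.\tag{6}$$
It arises from the following two-point inequality.

**Lemma 4.1.** *Let $F\in\mathcal F_{\rho,L}$ and let (6) hold. Then $\kappa>0$. Moreover, for any $x,y$, the vectors $r=F(x)-F(y)$ and $v=(x-y)/\gamma_1-r$ satisfy*
$$q(v,r)\ge\frac{\bar\gamma-\gamma_2}{2\gamma_1}\|v\|^2,\qquad\|r\|\le\frac{\sigma}{1-\sigma}\|v\|.$$

*Proof.* Lipschitzness reads $\|r\|\le\sigma\|v+r\|$, which gives the second inequality. Its square and negative comonotonicity read
$$\sigma^2\big(\|v\|^2+2\langle v,r\rangle\big)-(1-\sigma^2)\|r\|^2\ge0,\qquad\gamma_1\langle v,r\rangle+(\gamma_1+\rho)\|r\|^2\ge0.\tag{7}$$
Adding these with weights $\gamma_1+\rho$ and $1-\sigma^2$ cancels $\|r\|^2$. The result is $\kappa_*\|v\|^2+\langle v,r\rangle\ge0$, where
$$\kappa_*=\frac{\sigma^2+\rho\gamma_1L^2}{1+\sigma^2+2\rho\gamma_1L^2}\in\Big(0,\frac12\Big),\qquad\kappa-\kappa_*=\frac{\bar\gamma-\gamma_2}{2\gamma_1}.\tag{8}$$
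The remaining claims follow from (8). ∎

**Theorem 4.2.** *Let (6) hold. There is a constant $K$, depending only on $(\rho L,\gamma_1L,\gamma_2L)$, such that for every $F\in\mathcal F_{\rho,L}$ and every $x^0$ the iterates of EG satisfy*
$$\|F(x^N)\|^2\le\frac{KL^2\|x^0-x^*\|^2}{N+1}\quad\text{for all }N\ge0,\qquad\text{and}\qquad N\|F(x^N)\|^2\to0.\tag{9}$$
*In particular, let $\rho<1/(2L)$ and $\delta=1-2\rho L$. Then $\gamma_1=(1-\delta/2)/L$ and $\gamma_2=\delta/(2L)$ satisfy (6), and $K\le\exp(C/\delta)$ for a universal constant $C$.*

*Proof sketch.* We verify (5). Lemma 4.1 for the pair $(x^k,\tilde x^k)$ bounds $e^k$ only in terms of $g^k$, and $g^k$ may stay large for a long time. We therefore replace $\tilde x^k$ by a nearby point $z^k$ on the chord from $\tilde x^k$ to $\tilde x^{k-j}$.

For large $j$, Lemma 2.1 and (4) show that $F(z^k)$ is close to $g^k$. Lemma 4.1 for $(x^k,z^k)$ then bounds $e^k$ in terms of the deviation of $g^k$ from its moving average. Identity (4) controls this deviation up to one cross term, which becomes negligible after averaging over geometrically spaced values of $j$. Appendix B.1 gives the full proof.

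Condition (6) cannot be weakened.

**Theorem 4.3.** *If $\gamma_1,\gamma_2>0$ violate (6), then there is $F_\lambda\in\mathcal F_{\rho,L}$ for which EG satisfies $\|F_\lambda(x^k)\|\ge\|F_\lambda(x^0)\|$ for all $k$ and all $x^0$.*

Condition (6) forces $1-2\rho^2L^2>\rho L$, that is, $\rho<1/(2L)$. Hence $1/(2L)$ is the exact threshold for the last-iterate rate of EG. The failure of EG for $\rho\ge1/(2L)$ was already shown by Gorbunov et al. (2023).

**Optimistic gradient.** The stepsize condition for OG is
$$a>0\quad\text{and}\quad ab>\gamma_1\gamma_2^2L^2,\qquad\text{where}\quad a=2\gamma_1-\gamma_2-2\rho,\quad b=1-L^2\gamma_1(\gamma_1+\gamma_2).\tag{10}$$
It implies $\kappa=a/(2\gamma_1)>0$, $b>0$ and $\rho<\gamma_1<1/L$. Conversely, if $\rho<\gamma_1<1/L$, then (10) holds for all small $\gamma_2$. For $\rho=0$ and $\gamma_1=\gamma_2$ it reduces to $\gamma_1<1/(\sqrt3L)$, a threshold familiar from bilinear games (de Montbrun and Renault, 2022).

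**Theorem 4.4.** *Consider the iterates of OG.*

*(i) If $F$ is $L$-Lipschitz and $\rho$-star-negative comonotone and (10) holds, then*
$$\sum_{k=0}^\infty\|F(\tilde x^k)\|^2\le\frac{(1-\gamma_1^2L^2)\|x^0-x^*\|^2}{\gamma_2(ab-\gamma_1\gamma_2^2L^2)}.\tag{11}$$

*(ii) If $F\in\mathcal F_{\rho,L}$ and (10) holds, then (9) holds with $K$ depending only on $(\rho L,\gamma_1L,\gamma_2L)$.*

*(iii) Let $F\in\mathcal F_{\rho,L}$ with $\rho<1/L$, and put $\delta=1-\rho L$. For $\gamma_1=(1-\delta/2)/L$, $\gamma_2=\delta^2/(4L)$ and all $N\ge0$,*
$$\|F(x^N)\|^2\le\frac{236\,L^2\|x^0-x^*\|^2}{(1-\rho L)^3(N+1)}.\tag{12}$$

The proof is in Appendix B.2. The reason OG tolerates a larger $\rho$ than EG is as follows. When $\gamma_2$ is small, $x^k$ moves slowly, so the extrapolation steps act as a running fixed-point iteration for the resolvent of $\gamma_1F$. OG thus tracks the relaxed proximal point method, which needs only $\gamma_1>\rho$ (Bauschke et al., 2021; Alacaoglu et al., 2024). EG restarts this fixed-point iteration at every step.

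**Theorem 4.5.** *If $\gamma_1,\gamma_2>0$ violate (10), then there is $F_\lambda\in\mathcal F_{\rho,L}$ for which OG satisfies $F_\lambda(x^k)\not\to0$ for every $x^0\neq0$. In particular, no stepsizes work on the whole class when $\rho\ge1/L$.*

Theorem 4.5 of Gorbunov et al. (2023) asserts that no stepsizes work once $\rho\ge1/(2L)$, which contradicts our Theorem 4.4. Their proof infers divergence from the spectral *norm* of the iteration matrix being larger than one. This does not imply that the spectral *radius* is at least one. For their operator $F_\lambda$ with $\lambda=e^{2\pi i/3}$, $L=1$ and $\rho=1/2$, the stepsizes $\gamma_1=3/4$ and $\gamma_2=1/8$ satisfy (10). The eigenvalues then have moduli approximately $0.96$ and $0.78$.

## 5 Discussion

For positive constant stepsizes, EG and OG obey the same dichotomy. Either the method fails on a scaled rotation of the plane, or its last iterate converges at the rate $\mathcal O(1/N)$ on all of $\mathcal F_{\rho,L}$, uniformly in the dimension.

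The parameter regions are exact, but we make no such claim for the constants. Our constant for EG is exponential in $1/(1-2\rho L)$, and for $\rho\le1/(8L)$ the explicit bound of Gorbunov et al. (2023) remains preferable. We do not know whether EG admits a polynomial dependence like the one in (12). Constrained and stochastic problems are not covered by our proofs.

## A Missing Details From Section 3

This appendix prepares the proof of (5) for both methods. Summing a monotonicity inequality over time shifts is the idea behind the multipliers of Zames and Falb (1968); see Lessard et al. (2016) for their use in optimization.

**Setting.** Assume $F\in\mathcal F_{\rho,L}$, $\kappa>0$, $\sigma<1$ and $T<\infty$. Replacing $(F,\rho,\gamma_1,\gamma_2)$ by $(F/L,\rho L,\gamma_1L,\gamma_2L)$ does not change the iterates, so we take $L=1$. Then
$$\rho<\gamma_1<1,\qquad\gamma_2<2\gamma_1,\qquad0<\kappa<1.$$
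The letters $C,C_0$ denote positive constants that depend **only on $\kappa$ and on an upper bound for $1/(1-\rho)$**. In particular, they do not depend on the integers $n,j,J$ below. The value of $C$ may change from line to line.

Fix $n\ge0$ and $J\ge1$. Let $\mathbf g,\mathbf e\in\ell^2(\mathbb Z;\mathbb R^d)$ have entries $g^k,e^k$ for $k\ge n$ and zero entries for $k<n$. For bold letters, norms, inner products and $q$ are taken in $\ell^2$. Put
$$W=W_n,\qquad Z^2=\|\mathbf e\|^2+JW.$$
Let $S$ be the delay, $(S\mathbf u)^k=\mathbf u^{k-1}$, and define
$$D_j=I-S^j,\qquad P_j=\frac1j\sum_{i=0}^{j-1}S^i,\qquad Q_j=I-P_j=\frac1j\sum_{i=1}^{j-1}D_i .$$
These operators commute, $D_1P_j=D_j/j$, and $D_j$ and $Q_j$ have norm at most $2$.

If $H$ is a polynomial in $S$, then the entries of $H\mathbf g$ up to index $n+J$ depend only on $g^n,\dots,g^{n+J}$. Hence
$$\sum_{k\le n+J}\|(H\mathbf g)^k\|^2\le\|H\|^2W.\tag{13}$$

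**Lemma A.1.** *Let $M_j=\sum_{k\ge n+j}m(\tilde x^k,\tilde x^{k-j})$. For $1\le j\le J$,*
$$M_j+\|D_j\mathbf g\|^2+\|Q_j\mathbf g\|^2\le CZ^2,\tag{14}$$
$$q(Q_j\mathbf g,Q_j\mathbf e)\le2JW.\tag{15}$$

*Proof.* Sum (4) over $k\ge n+j$. The series of $q$-terms converges absolutely because $T<\infty$. Since $\|x^{n+j}-x^n\|^2\le\gamma_2^2jW$, we get
$$\frac{M_j}{\gamma_1}+\sum_{k\ge n+j}q\big((D_j\mathbf g)^k,(D_j\mathbf e)^k\big)\le\frac{\gamma_2}{2\gamma_1}jW\le JW.$$
The omitted terms of $q(D_j\mathbf g,D_j\mathbf e)$ are $q(g^k,e^k)$ for $n\le k<n+j$. Their sum is at most $2W$. Thus
$$M_j+q(D_j\mathbf g,D_j\mathbf e)\le3JW.\tag{16}$$
We also have $M_j\ge0$ and
$$q(D_j\mathbf g,D_j\mathbf e)\ge\kappa\|D_j\mathbf g\|^2-2\|D_j\mathbf g\|\|\mathbf e\|\ge\frac\kappa2\|D_j\mathbf g\|^2-\frac2\kappa\|\mathbf e\|^2 .$$
This bounds the first two terms of (14). The third is bounded because $\|Q_j\mathbf g\|\le\max_{i\le j}\|D_i\mathbf g\|$.

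Next, $D_i^*D_i=2I-S^i-S^{-i}$ gives
$$Q_j+Q_j^*=\sum_{i=1}^{j-1}\frac1jD_i^*D_i,\qquad I-P_j^*P_j=\sum_{i=1}^{j-1}\frac{j-i}{j^2}D_i^*D_i .$$
The difference of the two left-hand sides is $Q_j^*Q_j$. Therefore
$$q(Q_j\mathbf g,Q_j\mathbf e)=\sum_{i=1}^{j-1}\frac i{j^2}\,q(D_i\mathbf g,D_i\mathbf e).$$
The weights are non-negative and sum to less than $1/2$, so (16) implies (15). ∎

**Chord points.** Given $1\le j\le J$ and $t\in[0,1]$, define for $k\ge n+j$
$$z^k=(1-t)\tilde x^k+t\tilde x^{k-j},\qquad\xi^k=F(z^k)-g^k+t(D_j\mathbf g)^k,\tag{17}$$
and let $\xi^k=0$ for $k<n+j$. Lemma 2.1 and (14) give
$$\|\boldsymbol\xi\|^2\le\frac{4tM_j}{1-\rho}\le CtZ^2.\tag{18}$$

**Lemma A.2.** *Let $j_i=2^ij_0$ for $i=1,\dots,p$, where $j_0\ge1$ is an integer and $j_p=J$. Then, with $C$ independent of $p$,*
$$\sum_{i=1}^p|\langle Q_{j_i}\mathbf g,P_{j_i}\mathbf e\rangle|\le CZ^2.$$

*Proof.* Under the Fourier transform, $S$ becomes multiplication by a point $\zeta$ of the unit circle. Denote the resulting multipliers by hats, and let $\tau=|1-\zeta|>0$. Then
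$$|\hat D_j|\le\min\{2,j\tau\},\qquad|\hat P_j|=\frac{|\hat D_j|}{j\tau}\le\min\Big\{1,\frac2{j\tau}\Big\},\qquad|\hat Q_j|\le\min\Big\{2,\frac{j\tau}2\Big\}.$$
So $|\hat P_j\hat Q_j|\le\min\{j\tau/2,\,4/(j\tau)\}$. Sum this over $j=j_1,\dots,j_p$. The first bound alone gives at most $J\tau$. Splitting the sum at $j\tau=2$ gives at most $2+4$. Hence
$$\sum_{i=1}^p|\hat P_{j_i}\hat Q_{j_i}|\le6\min\{1,J\tau\}\le6\big(|\hat Q_J|+J\tau|\hat P_J|\big)=6\big(|\hat Q_J|+|\hat D_J|\big),$$
where we used $1\le|\hat Q_J|+|\hat P_J|$. By Parseval's identity and the Cauchy–Schwarz inequality, the sum in the lemma is at most $6\|\mathbf e\|(\|Q_J\mathbf g\|+\|D_J\mathbf g\|)$. Now apply (14). ∎

## B Missing Proofs From Section 4

### B.1 Extragradient method

#### B.1.1 Summability of the squared residuals

For the pair $(x^k,\tilde x^k)$, the vectors in Lemma 4.1 are $r=e^k$ and $v=g^k$. Telescoping (3) therefore gives
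$$\sum_{k\ge0}\|g^k\|^2\le\frac{R^2}{\gamma_2(\bar\gamma-\gamma_2)},\qquad T\le\frac{R^2}{(1-\sigma)^2\gamma_2(\bar\gamma-\gamma_2)}.\tag{19}$$
So Appendix A applies.

#### B.1.2 Last-iterate guarantees

*Proof of Theorem 4.2.* Take $L=1$. By Lemma 4.1, there is $c\in(0,1]$, depending only on $(\rho,\gamma_1,\gamma_2)$, such that
$$q(v,r)\ge c\|r\|^2\tag{20}$$
for all pairs $(v,r)$ in that lemma. Let $j_0=\lceil\gamma_1/\gamma_2\rceil$, $j_i=2^ij_0$ and $J=j_p$. The integer $p\ge1$ is chosen below.

*Step 1: one chord length.* Fix $1\le i\le p$, and set $j=j_i$ and $t=\gamma_1/(\gamma_2j)$. Then
$$t\le2^{-i},\qquad1/j\le2t,\qquad W\le Z^2/J\le2tZ^2.\tag{21}$$
With $z^k$ from (17), define for $k\ge n+j$
$$r^k=F(x^k)-F(z^k),\qquad v^k=\frac{x^k-z^k}{\gamma_1}-r^k,$$
and let $r^k=v^k=0$ for $k<n+j$.

For $k\ge n+j$, the recursion (2) gives
$$x^k-z^k=\gamma_1(g^k+e^k)+t(\tilde x^k-\tilde x^{k-j}),$$
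$$\tilde x^k-\tilde x^{k-j}=-\gamma_2(jP_j\mathbf g-D_j\mathbf g)^k-\gamma_1(D_j\mathbf g+D_j\mathbf e)^k .$$
Since $F(x^k)=g^k+e^k$ and $t\gamma_2j=\gamma_1$, for these $k$ we obtain
$$r^k=(\mathbf e+tD_j\mathbf g-\boldsymbol\xi)^k,\qquad v^k=\big(Q_j\mathbf g+(1/j-2t)D_j\mathbf g-tD_j\mathbf e+\boldsymbol\xi\big)^k .$$
The parts of $\mathbf e$ and $Q_j\mathbf g$ with $k<n+j$ have norms at most $\sqrt W$ and $2\sqrt W$, by the definition of $W$ and (13). Together with (14), (18) and (21), this shows
$$\|\mathbf r-\mathbf e\|+\|\mathbf v-Q_j\mathbf g\|\le C\sqrt t\,Z.$$

Summing (20) over $k$ gives $c\|\mathbf r\|^2\le q(\mathbf v,\mathbf r)$. The norms of $\mathbf e$, $Q_j\mathbf g$, $\mathbf r$ and $\mathbf v$ are all at most $CZ$, and $c\le1$. Hence
$$c\|\mathbf e\|^2\le q(Q_j\mathbf g,\mathbf e)+C\sqrt t\,Z^2 .$$
Write $\mathbf e=Q_j\mathbf e+P_j\mathbf e$ and apply (15):
$$c\|\mathbf e\|^2\le2JW+\langle Q_{j_i}\mathbf g,P_{j_i}\mathbf e\rangle+C2^{-i/2}Z^2.\tag{22}$$

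*Step 2: summation over chord lengths.* Sum (22) over $i=1,\dots,p$. By Lemma A.2,
$$pc\|\mathbf e\|^2\le2pJW+C_0\big(\|\mathbf e\|^2+JW\big),$$
where $C_0$ depends on neither $p$ nor $n$. Choose $p=\lceil2C_0/c\rceil$. Then $C_0\le pc/2$, so
$$\|\mathbf e\|^2\le(4/c+1)JW\le5JW/c.$$
This is (5) with $A=5J/c$. Lemma 3.2 and (19) now prove (9).

*Step 3: the particular stepsizes.* For $\gamma_1=1-\delta/2$ and $\gamma_2=\delta/2$ we have $\kappa=1/2$. The identity in (8) gives
$$\bar\gamma-\gamma_2=\frac{\gamma_1(1-\sigma^2)}{1+\sigma^2+2\rho\gamma_1}\ge\frac{\delta}{12},$$
so (6) holds. The first inequality in (7) gives $q(v,r)\ge\frac{1-\sigma^2}{2\sigma^2}\|r\|^2$, so we may take $c=\delta/4$.

Since $\kappa=1/2$ and $1/(1-\rho)\le2$, the constant $C_0$ is universal. Thus $p=\mathcal O(1/\delta)$ and $J\le2^p\lceil2/\delta\rceil$. All other factors in Lemma 3.2 and (19) are bounded by polynomials in $1/\delta$. Hence $K\le\exp(\mathcal O(1/\delta))$. ∎

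#### B.1.3 Counter-examples

*Proof of Theorem 4.3.* On $F_\lambda$, EG reads $x^{k+1}=(1-\gamma_2\mu)x^k$ with $\mu=\lambda-\gamma_1\lambda^2$. It suffices to find $\lambda$ satisfying (1) with $|1-\gamma_2\mu|\ge1$.

If $\gamma_1L\ge1$, take $\lambda=1/\gamma_1$, so that $\mu=0$. If $\rho L\ge1$, take $\lambda=-L$, so that $\mu<0$.

In the remaining case, $\rho L<1$ and $\gamma_2\ge\bar\gamma$. Take $\lambda$ with $|\lambda|=L$ and $\operatorname{Re}\lambda=-\rho L^2$. Then (1) holds, and
$$\operatorname{Re}\mu=L^2(\gamma_1-\rho-2\rho^2\gamma_1L^2),\qquad|\mu|^2=L^2(1+2\rho\gamma_1L^2+\gamma_1^2L^2).$$
Therefore $|1-\gamma_2\mu|^2=1+\gamma_2|\mu|^2(\gamma_2-\bar\gamma)\ge1$. ∎

### B.2 Optimistic gradient

#### B.2.1 Summability of the squared residuals

*Proof of Theorem 4.4(i).* Let $\beta=\gamma_1\gamma_2/b$ and
$$\Phi_k=\|x^k-x^*\|^2+\beta\|e^k\|^2-\beta(1-\sigma^2)\|g^{k-1}\|^2 .$$

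*Step 1: $\Phi_k$ decreases.* Put $s_k=\|g^k\|^2-\|g^{k-1}\|^2$, so that $-2\langle g^k,e^k\rangle=s_k+\|e^k\|^2$. Identity (3) and star-negative comonotonicity give
$$\|x^{k+1}-x^*\|^2\le\|x^k-x^*\|^2-\gamma_2a\|g^k\|^2+\gamma_1\gamma_2\big(s_k+\|e^k\|^2\big).$$
Since $\tilde x^k-\tilde x^{k+1}=\gamma_2g^k-\gamma_1e^k$, Lipschitzness gives
$$\|e^{k+1}\|^2\le L^2\gamma_2^2\|g^k\|^2+(1-b)\|e^k\|^2+L^2\gamma_1\gamma_2s_k.\tag{23}$$
Add $\beta$ times (23) to the previous inequality, and use $1-\sigma^2=b+L^2\gamma_1\gamma_2$. This yields
$$\Phi_{k+1}\le\Phi_k-\frac{\gamma_2(ab-\gamma_1\gamma_2^2L^2)}b\|g^k\|^2.\tag{24}$$

*Step 2: $\Phi_k\ge0$.* Let $X=\tilde x^k-x^*$ and $u=g^k/(\gamma_1L^2)$. Expanding the squares shows that
$$\Phi_k=\|X+\gamma_1g^{k-1}\|^2+\beta L^2\|\gamma_1g^{k-1}-u\|^2-\frac{\beta(1-\sigma^2)}{\sigma^2}\|g^k\|^2 .$$
By Young's inequality, the first two terms sum to at least $\frac{\beta L^2}{1+\beta L^2}\|X+u\|^2$. From $\|X\|\ge\|g^k\|/L$ and $\langle X,g^k\rangle\ge-\rho\|g^k\|^2$ we get
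$$\|X+u\|^2\ge\frac{1+\sigma^2-2\rho\gamma_1L^2}{\sigma^2L^2}\|g^k\|^2 .$$
Consequently,
$$\Phi_k\ge\frac{\beta L^2\big(2\gamma_1(\gamma_1-\rho)-\beta(1-\sigma^2)\big)}{\sigma^2(1+\beta L^2)}\|g^k\|^2 .$$
This is non-negative because (10) gives
$$\beta(1-\sigma^2)=\gamma_1\gamma_2+\frac{\gamma_1^2\gamma_2^2L^2}{b}<\gamma_1(\gamma_2+a)=2\gamma_1(\gamma_1-\rho).$$

Finally, $\Phi_0=R^2+\beta\|F(x^0)\|^2\le(1+\beta L^2)R^2=(1-\sigma^2)R^2/b$. Telescoping (24) proves (11). ∎

#### B.2.2 Last-iterate guarantees

*Proof of Theorem 4.4(ii).* We have $T\le5\sum_k\|g^k\|^2$, which is bounded by (11). So Appendix A applies, and we take $L=1$. Condition (10) says that
$$\theta^2:=\frac{\gamma_2^2}{2\kappa}+\gamma_1(\gamma_1+\gamma_2)=1-\frac{ab-\gamma_1\gamma_2^2}{a}<1 .$$
Use (17) with $j=J$ and $t=1/J$, where $J$ is chosen below. Put $\mathbf v=Q_J\mathbf g$. Since $S$ is an isometry, $\langle\mathbf v,D_1\mathbf v\rangle=\frac12\|D_1\mathbf v\|^2$.

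*Step 1: negative comonotonicity.* The sequence $\mathbf e+D_1\mathbf g$ vanishes except at index $n$, where it equals $e^n+g^n$. Hence $Q_J\mathbf e+D_1\mathbf v$ is supported in $[n,n+J]$ and has norm at most $2\sqrt{2W}$. By (13), its inner product with $\mathbf v$ is at least $-6W$. Then (15) gives
$$2\kappa\|\mathbf v\|^2\le\|D_1\mathbf v\|^2+16JW.$$
Since $\gamma_2^2/(2\kappa)<1$, it follows that
$$\|\gamma_2\mathbf v+\gamma_1D_1\mathbf v\|^2=\gamma_2^2\|\mathbf v\|^2+\gamma_1(\gamma_1+\gamma_2)\|D_1\mathbf v\|^2\le\theta^2\|D_1\mathbf v\|^2+16JW.\tag{25}$$

*Step 2: Lipschitzness at the chord points.* For $k\ge n+2$ we have $\tilde x^{k-1}-\tilde x^k=(\gamma_2\mathbf g+\gamma_1D_1\mathbf g)^{k-1}$. The vector $z^k-\tilde x^k$ is the average of the last $J$ such differences. So for $k\ge n+J+1$,
$$\tilde x^{k-1}-z^k=(\gamma_2\mathbf v+\gamma_1D_1\mathbf v)^{k-1},\qquad F(\tilde x^{k-1})-F(z^k)=-(D_1\mathbf v)^k-\xi^k .$$
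The second identity uses $D_1\mathbf v=D_1\mathbf g-D_J\mathbf g/J$. Apply Lipschitzness for these $k$, and bound the entries of $D_1\mathbf v$ with $k\le n+J$ by (13):
$$\|D_1\mathbf v\|\le\|\gamma_2\mathbf v+\gamma_1D_1\mathbf v\|+\|\boldsymbol\xi\|+4\sqrt W .$$
By (18), (25) and $W\le Z^2/J$,
$$(1-\theta)\|D_1\mathbf v\|\le CZ/\sqrt J+4\sqrt{JW}.$$

*Step 3: choice of $J$.* We have $\|\mathbf e\|\le\|D_1\mathbf v\|+\|D_J\mathbf g\|/J+\sqrt{2W}$ and $Z\le\|\mathbf e\|+\sqrt{JW}$. With (14) and Step 2, this gives
$$(1-\theta)\|\mathbf e\|\le C_0\big(\|\mathbf e\|/\sqrt J+\sqrt{JW}\big),$$
where $C_0$ depends on neither $J$ nor $n$. Choose $J=\lceil4C_0^2/(1-\theta)^2\rceil$. Then
$$\|\mathbf e\|^2\le\frac{4C_0^2}{(1-\theta)^2}JW\le J^2W.$$
This is (5) with $A=J^2$. Lemma 3.2 and (11) complete the proof. ∎

*Proof of Theorem 4.4(iii).* Take $L=1$, so that $\sigma=\gamma_1=1-\delta/2$. By the contraction principle, there is a unique $w^k$ with $w^k=F(x^k-\gamma_1w^k)$. Define
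$$\varepsilon^k=g^k-w^k,\qquad\Delta^k=w^{k+1}-w^k,\qquad\Psi_k=\|w^k\|^2+\frac1\sigma\|\varepsilon^k\|^2 .$$
Lipschitzness gives $\|\varepsilon^k\|\le\sigma\|g^{k-1}-w^k\|$ for all $k\ge0$. Hence
$$\|\varepsilon^{k+1}\|\le\sigma\|\varepsilon^k-\Delta^k\|,\qquad\|\varepsilon^k\|\le\frac\sigma{1-\sigma}\|e^k\|.\tag{26}$$

*Step 1: $\Psi_k$ is non-increasing.* Negative comonotonicity at $x^{k+1}-\gamma_1w^{k+1}$ and $x^k-\gamma_1w^k$ reads
$$2\langle\Delta^k,w^k+\varepsilon^k\rangle\le-\nu\|\Delta^k\|^2,\qquad\nu:=\frac{2(\gamma_1-\rho)}{\gamma_2}=\frac4\delta\ge\frac{1+\sigma}{1-\sigma}.$$
Combining this with the first inequality in (26),
$$\begin{aligned}\Psi_{k+1}-\Psi_k&\le-(\nu-1-\sigma)\|\Delta^k\|^2-2(1+\sigma)\langle\Delta^k,\varepsilon^k\rangle-\frac{1-\sigma^2}\sigma\|\varepsilon^k\|^2\\&\le-\frac{1+\sigma}{\sigma(1-\sigma)}\big\|\sigma\Delta^k+(1-\sigma)\varepsilon^k\big\|^2\le0 .\end{aligned}$$

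*Step 2: $\Psi_k$ is summable.* Here $a=1-\sigma^2=\delta-\delta^2/4\ge3\delta/4$ and $\gamma_2\le a/3$. Hence $b=a-\sigma\gamma_2\ge2a/3\ge\delta/2$ and $ab-\gamma_1\gamma_2^2\ge5a^2/9$. So (10) holds, and (11) gives
$$G:=\sum_k\|g^k\|^2\le\frac{9R^2}{5\gamma_2a}\le\frac{10R^2}{\delta^3}.$$
The sum $\sum_k\|e^k\|^2$ is finite, and $\sum_ks_k=0$. Summing (23) therefore yields
$$\sum_k\|e^k\|^2\le\frac{\|g^0\|^2+\gamma_2^2G}{b}\le\frac{13R^2}{4\delta}.$$
By the second inequality in (26), $\sum_k\|\varepsilon^k\|^2/\sigma\le13R^2/\delta^3$. Since $\Psi_k\le2\|g^k\|^2+3\|\varepsilon^k\|^2/\sigma$, Step 1 gives
$$(N+1)\Psi_N\le\sum_k\Psi_k\le\frac{59R^2}{\delta^3}.$$
Finally, $\|F(x^N)\|\le(1+\sigma)\|w^N\|$, so $\|F(x^N)\|^2\le4\Psi_N$. This proves (12). ∎

#### B.2.3 Counter-examples

*Proof of Theorem 4.5.* We first choose $s\in(0,4]$ with
$$\gamma_1s\ge a\qquad\text{and}\qquad bs\le\gamma_2^2L^2 .$$
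If $a\le0$, any small $s>0$ works. If $a>0$, take $s=a/\gamma_1\in(0,2)$; the second inequality is then the failure of (10).

Pick $\zeta\in\mathbb C$ with $|\zeta|=1$ and $|\zeta-1|^2=s$, and set $\mu=-\frac{\gamma_2}{\zeta-1}-\frac{\gamma_1}\zeta$. Since $\operatorname{Re}\frac1{\zeta-1}=-\frac12$ and $\operatorname{Re}\frac1\zeta=1-\frac s2$,
$$\operatorname{Re}\mu+\rho=\frac{\gamma_1s-a}2\ge0,\qquad L^2|\mu|^2-1=\frac{\gamma_2^2L^2-bs}{s}\ge0 .$$
Thus $\lambda=1/\mu$ satisfies (1).

On $F_\lambda$, with $\tilde x^{-1}=0$ and $\tilde x^0=x^0$, OG gives
$$\tilde x^{k+1}=\big(1-(\gamma_1+\gamma_2)\lambda\big)\tilde x^k+\gamma_1\lambda\tilde x^{k-1},\qquad k\ge0 .$$
By the definition of $\mu$, the number $\zeta$ is a root of the characteristic polynomial of this recurrence. If $\zeta'$ is the other root, then $\tilde x^k-\zeta'\tilde x^{k-1}=\zeta^kx^0$ for all $k\ge0$. So $\tilde x^k\not\to0$ when $x^0\ne0$. Since $x^{k+1}-x^k=-\gamma_2\lambda\tilde x^k$, the sequence $x^k$ does not converge. Hence $F_\lambda(x^k)=\lambda x^k\not\to0$. ∎
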